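# Three Quarters: Ex-Ante Proportionality and Ex-Post MMS for Additive Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods can always be divided by a lottery that is proportional in expectation and gives each agent half of her maximin share (MMS) in every outcome. Much larger fractions are attainable if nothing is required in expectation. Does ex-ante fairness have to cost this much? For additive valuations and any number of agents, we prove that some lottery over complete allocations is ex-ante proportional and ex-post $3/4$-MMS. When the agents rank the goods alike, the lottery can be chosen ex-ante envy-free. For every fixed $\varepsilon>0$, we also compute in polynomial time an ex-ante proportional lottery that is ex-post $(7/10-\varepsilon)$-MMS, and an ex-ante envy-free lottery that is ex-post $(10/17-\varepsilon)$-MMS. Neither algorithm needs an assumption on the rankings.

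## 1 Introduction

A random allocation can be judged before the draw or after it. Giving everything to a random agent is perfectly fair beforehand and very unfair afterwards. A fixed allocation may be as fair as indivisibility permits and still favor one agent for no reason. *Best-of-both-worlds* fairness asks for a lottery that passes both tests.

The standard ex-ante tests are proportionality and the stronger requirement of envy-freeness. The standard ex-post share is the maximin share (MMS), the value an agent secures by dividing the goods into $n$ bundles and keeping the worst (Budish, 2011). Babaioff, Ezra and Feige (2022) showed that ex-ante proportionality is compatible with ex-post $1/2$-MMS. To our knowledge, this is still the best published bound for arbitrary $n$. Babaioff and Frosh (2026) draw attention to its distance from the deterministic bound of $7/9$, and obtain $9/10$ for three agents. They leave strong ex-post guarantees under ex-ante envy-freeness for future work.

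The two known approaches meet different obstacles. Rounding a fractional allocation may cost an agent a whole good, and the benchmark used by Babaioff, Ezra and Feige cannot be approximated beyond $n/(2n-1)$. Deterministic MMS algorithms do better, but they stop serving an agent once she reaches her threshold, which may be far below her proportional share.

This leads to our question: *Can an exactly fair lottery guarantee substantially more than half of the maximin share in every outcome, for any number of agents?*

### 1.1 Contributions

**Ex-Ante Proportionality.** Every additive instance has a lottery over complete allocations that is ex-ante proportional and ex-post $3/4$-MMS (Theorem 1). On ordered instances, the same ratio holds with ex-ante envy-freeness.

We start from the idea that Hosseini and Pathak (2026) use to combine EF1 with ordinal maximin shares. They reserve valuable goods as *anchors*, so that only the remaining demands have to be met by supplementary bundles, and they control the packing through capped values. We attach anchors to $n$ *slots* instead of to agents, and each agent plans her own supplements for all slots. A fixed-point argument then merges the plans and assigns the slots. The assignment meets every demand and also maximizes a prescribed weighted welfare over all reassignments of its bundles. Duality turns such assignments into a lottery.

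**Polynomial Time and Ex-Ante Envy-Freeness.** We replace the matching step in the Shrink-and-Match procedure of Hosseini and Pathak by an ascending auction. With one division rule, this gives ex-ante envy-freeness and $10/17$-MMS for all additive instances. With anchors, it gives ex-ante proportionality and $7/10$-MMS. Both run in polynomial time after an arbitrarily small loss in the ratio (Theorem 2). The previous best constant that we know under ex-ante envy-freeness is $1/6$.

### 1.2 Related Work

**Maximin share guarantees.** Exact MMS allocations need not exist (Kurokawa, Procaccia and Wang, 2018). The best ratio valid for all $n$ lies between $7/9$ (Huang and Zhou, 2025) and $20/21$ (Ezra and Garbuz, 2026), and the ratio for $n$ agents tends to one (Feige and Grinberg, 2026). The deterministic ratio $3/4$ is due to Ghodsi et al. (2021). We borrow the nested pairs $\{k,2n+1-k\}$ from Garg and Taki (2021), and the normalization and the bounds on overfull pairs from Akrami et al. (2023). Their reductions by triples would destroy the common structure that we need, so we prove a filling lemma that avoids them. Filling bundles with consecutive goods also underlies the nested shares of Babaioff and Feige (2022). The constant $10/17$ is the tight MMS guarantee of EFX found by Qin (2026).

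**Best-of-both-worlds guarantees.** Aziz et al. (2024) combine ex-ante envy-freeness with ex-post EF1, which may give only $1/n$ of the MMS. Ma, Tao and Wang (2026) obtain ex-ante envy-freeness and $1/6$-MMS with a mechanism that is also truthful in expectation. Akrami et al. (2024) obtain ex-post $3/4$-MMS, but their ex-ante guarantee is only a fraction of the MMS.

**Envy-freeable allocations.** An allocation can be made envy-free by payments exactly when no reassignment of its bundles increases welfare (Halpern and Shah, 2019). Panchapakesan and Vaish (2026) show that if such an allocation with a desired property exists under every rescaling of the agents, then so does an ex-ante envy-free lottery with that property. Cole and Tao (2021) use a related argument. We use this reduction (Lemma 5). Our contribution is to produce envy-freeable allocations with large maximin share guarantees.

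## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$.

**Problem instance.** The agents are $N=[n]$ and the goods are $M=[m]$. Each agent $i$ has a non-negative additive valuation $v_i$. By adding worthless goods, we assume $m\ge 2n+1$. An *allocation* $A=(A_1,\dots,A_n)$ consists of disjoint bundles, and it is *complete* if they cover $M$.

**Share-based fairness notions.** For a valuation $v$, let $\mu^k(S)$ be the largest value of a worst part over all partitions of $S$ into $k$ parts. Agent $i$'s maximin share $\mu_i$ is $\mu^n(M)$ for $v=v_i$. An allocation is *$\rho$-MMS* if $v_i(A_i)\ge\rho\mu_i$ for all $i$. Discarding the part that contains a good $g$ shows that

$$\mu^{k-1}(S\setminus\{g\})\ge\mu^k(S)\qquad(k\ge2).\tag{1}$$

Our constructions fix a *demand* $\tau_i\ge0$ for each agent. She *accepts* a bundle $B$ if $v_i(B)\ge\tau_i$.

**Lotteries.** A distribution over allocations is *ex-ante proportional* if $\mathbb E[v_i(A_i)]\ge v_i(M)/n$ for all $i$. It is *ex-ante envy-free* if $\mathbb E[v_i(A_i)]\ge\mathbb E[v_i(A_j)]$ for all $i,j$. For complete allocations, the second property implies the first. A property holds *ex post* if it holds throughout the support.

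**Ordered instances.** A valuation is *ordered* if $v(1)\ge\dots\ge v(m)$, and an instance is ordered if all its valuations are. Sorting each agent's values gives an ordered instance with the same totals and maximin shares. Given a complete allocation of the sorted instance, let the holders of $1,2,\dots,m$ in turn pick their favorite remaining original good. The $g$th pick is worth at least the picker's $g$th largest value, so nobody loses (Bouveret and Lemaître, 2016). This conversion preserves ex-ante proportionality and ex-post $\rho$-MMS. It need not preserve envy-freeness.

**Weights and bids.** Given $\lambda\in\mathbb R^n_{>0}$, an allocation $A$ is *$\lambda$-envy-freeable* if

$$\sum_i\lambda_iv_i(A_i)\ge\sum_i\lambda_iv_i(A_{\sigma(i)})\qquad\text{for every permutation }\sigma.$$

Write $e_i(B)=\lambda_i(v_i(B)-\tau_i)$. Given *scores* $y\in\mathbb R^n_{\ge0}$, agent $i$'s *bid* for $B$ is $e_i(B)-y_i$. An agent with the largest bid is a *top bidder* for $B$.

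If every agent is a top bidder for her own bundle, the allocation is $\lambda$-envy-freeable. To see this, sum the inequalities $e_{\sigma(i)}(A_{\sigma(i)})-y_{\sigma(i)}\ge e_i(A_{\sigma(i)})-y_i$ over $i$. The scores and demands cancel.

**A covering theorem.** Let $\Delta=\{z\in\mathbb R^n_{\ge0}:\sum_iz_i=1\}$. We use the following theorem of Gale (1984). Suppose that the sets $C_{kj}\subseteq\Delta$, for $k,j\in[n]$, are closed. Suppose also that for every $k$ and every $z\in\Delta$, there is a $j$ with $z_j>0$ and $z\in C_{kj}$. Then $\bigcap_kC_{k,\sigma(k)}\ne\varnothing$ for some permutation $\sigma$.

## 3 Ex-Ante Proportionality

In this section we prove the $3/4$ guarantee. Until Section 3.5, the instance is ordered and $\tau_i=\frac34\mu_i$.

**Overview of the construction.** We reserve two anchors for each of $n$ slots. Each agent draws up a *template*, in which consecutive runs of the other goods make every slot acceptable to her. The templates can be merged as in a moving-knife procedure. In our version, the agents allowed to stop the knife are those with scores close to zero. Each resulting bundle goes to a top bidder. Its recipient accepts it because she bids at least as much as the agent who stopped the knife. Gale's theorem supplies scores for which the recipients are all different.

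### 3.1 Anchors and Templates

For $k\in[n]$, slot $k$ has *upper anchor* $k$ and *lower anchor* $2n+1-k$. Its *base* is $F_k=\{k,2n+1-k\}$. The goods after $2n$ are *fillers*.

Fix an ordered valuation $v$ and a target $\rho$. *Greedy filling* visits the slots in the order $n,n-1,\dots,1$. It adds unused fillers to the current base, in order of index, until the value is at least $\rho$. It *fails* if the fillers run out while some slot is worth less than $\rho$.

A partition $(B_1,\dots,B_n)$ of $M$ with $B_k\supseteq F_k$ for all $k$ is *$\rho$-stalled* if

- **(S1)** $v(B_k\setminus\{g\})<\rho$ for every $k$ and every filler $g\in B_k$, and
- **(S2)** $v(B_k)<\rho$ for some $k$.

A failed greedy filling leaves a stalled partition, since the last filler added to a slot is its least valuable one.

**Lemma 1 (Filling).** *Let $v$ be ordered, with $\mu^n(M)\ge1$.*

*(a) If $v(1)<3/4$, then greedy filling with target $3/4$ succeeds.*

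*(b) If $v(1)<7/10$, then there is no $7/10$-stalled partition.*

We prove the lemma in Section 3.4. Part (b) is needed only in Section 4.

Let $s_i$ be the number of goods among $1,\dots,n$ that agent $i$ accepts as singletons. Suppose $s_i<n$, and delete the goods $1,\dots,s_i$. By (1), the remaining goods can be divided into $n-s_i$ parts, each worth at least $\mu_i$ to her. The bases of this smaller instance are exactly $F_{s_i+1},\dots,F_n$, and its fillers are the goods after $2n-s_i$. Lemma 1(a), after scaling, therefore gives cut positions

$$2n-s_i=x^i_{n+1}\le x^i_n\le\dots\le x^i_1\le m$$

such that, for every $k>s_i$, she accepts

$$P^i_k=F_k\cup\{g:x^i_{k+1}<g\le x^i_k\}.$$

For $k\le s_i$ we set $x^i_k=x^i_{k+1}$. If $s_i=n$, all cuts equal $n$. These data form her *template*. A template may use lower anchors as supplements, but only those of slots whose upper anchor the agent accepts alone.

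### 3.2 Merging the Templates

Fix $\gamma>0$ and scores $y\ge0$ with $\min_iy_i=0$. For $k\in[n+1]$, call $J\subseteq N$ a *level-$k$ set* if

$$y_i\le k\gamma\ \text{ for } i\in J,\qquad y_i\ge k\gamma\ \text{ for } i\notin J.$$

Such sets exist and are non-empty. If $k<l$, then *every* level-$k$ set is contained in *every* level-$l$ set.

A level-$k$ set $J$ and a level-$(n+1)$ set $K$ determine a *candidate* for slot $k\in[n]$, together with a *sponsor*:

1. If some $i\in K$ has $s_i\ge k$, the candidate is $\{k\}$, and such an agent is its sponsor.
2. Otherwise, the sponsor is the agent $i\in J$ with the smallest cut $x^i_k$, with ties broken by index. The candidate is $P^i_k$.

In the second case, $J\subseteq K$ gives $s_i<k$. In both cases, the sponsor accepts the candidate and has score at most $(n+1)\gamma$. Scores that lie exactly on a level may give a slot several candidates. The next lemma lets us choose among them independently for each slot.

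**Lemma 2.** *For fixed scores, any two candidates for different slots are disjoint.*

*Proof.* All supplements have index greater than $n$, so good $k\le n$ occurs only in candidates for slot $k$. We may therefore assume that the two candidates are $P^i_k$ and $P^{i'}_l$, determined by $(J,K)$ and $(J',K')$. Their bases are disjoint.

We have $i'\in J'\subseteq K$, and the candidate for slot $k$ is not a singleton. Hence $s_{i'}<k$. Every supplement in $P^{i'}_l$ thus has index greater than $2n-s_{i'}\ge2n+1-k$, and so lies outside $F_k$. By symmetry, the supplements in $P^i_k$ lie outside $F_l$.

Finally, assume $k<l$. Then $i\in J\subseteq J'$, so the choice of $i'$ gives

$$x^{i'}_l\le x^i_l\le x^i_{k+1}.$$

The supplements for slot $l$ end before those for slot $k$ begin. ∎

### 3.3 Choosing the Recipients

**Proposition 1.** *For every ordered instance and every $\lambda\in\mathbb R^n_{>0}$, there is a possibly partial allocation that is $\lambda$-envy-freeable and $3/4$-MMS.*

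*Proof.* There are finitely many numbers $e_i(B)$. Choose $\gamma>0$ so that each negative one is less than $-(n+1)\gamma$, and choose $L>(n+1)\gamma+\max_{i,B}|e_i(B)|$. For $z\in\Delta$, define the scores

$$y_i(z)=nL\,\bigl(\max_lz_l-z_i\bigr).$$

They are continuous in $z$, and their minimum is zero. Moreover, $z_i=0$ implies $y_i(z)\ge L$.

Let $C_{kj}$ be the set of points $z$ at which $j$ is a top bidder for some candidate for slot $k$. For a fixed pair $(J,K)$, the candidate does not depend on $z$. The level conditions and the top-bidder condition are weak inequalities between continuous functions of $z$. Hence $C_{kj}$ is a finite union of closed sets.

Let $B$ be a candidate at $z$, with sponsor $i$ and top bidder $j$. Then

$$e_j(B)-y_j(z)\ge e_i(B)-y_i(z)\ge-(n+1)\gamma.\tag{2}$$

This gives $y_j(z)<L$, and so $z_j>0$. Gale's theorem therefore provides a permutation $\sigma$ and a point $z\in\bigcap_kC_{k,\sigma(k)}$.

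Give agent $\sigma(k)$ a candidate for slot $k$ at $z$ for which she is a top bidder. The bundles are disjoint by Lemma 2. Everyone is a top bidder for her own bundle, so the allocation is $\lambda$-envy-freeable. Finally, (2) gives $e_j(A_j)\ge-(n+1)\gamma$ for every $j$. By the choice of $\gamma$, this forces $e_j(A_j)\ge0$. ∎

### 3.4 When Can the Slots Be Filled?

We now prove Lemma 1. We need a packing statement in terms of capped values. It is a fractional form of the factor-two guarantee for greedy machine covering (cf. Azar and Epstein, 1998).

**Lemma 3 (Greedy covering).** *Let $T_1\ge\dots\ge T_r>0$ and $0<\delta_j\le T_j/2$. Suppose that there are fractions $\xi_{gj}\ge0$, with $\sum_j\xi_{gj}\le1$ for every good $g$, such that*

$$\sum_g\xi_{gj}\min\{v(g),T_j\}\ge T_j\qquad\text{for all }j\in[r].$$

*Take the goods in non-increasing order of value, and form consecutive bundles, closing the $j$th as soon as it is worth at least $\delta_j$. Then all $r$ bundles are completed.*

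The proof is an exchange argument and appears in Appendix A.

**A smallest counterexample.** Let $\rho=3/4$ for part (a) of Lemma 1, and $\rho=7/10$ for part (b). Suppose that the part is false, and take a counterexample with $n$ smallest.

Lowering values while keeping them ordered preserves a stalled partition. It also preserves the failure of greedy filling, because by induction each cut can only move to the right. Take a partition into $n$ parts of value at least one, scale each part down to value one, and sort the goods again. No position gains value. We may therefore assume that $M$ has a partition into $n$ *parts of value exactly one*.

Let $(B_k)$ be the stalled partition. In part (a), it is the one left by greedy filling. Call slot $k$ *light* if $v(F_k)<\rho$ and *heavy* if $v(F_k)>1$. By (S1), only light slots contain fillers.

**Lemma 4.** *There is an $h<n$ such that slots $1,\dots,h$ are heavy and all other slots are light. The goods $1,\dots,h$ are each worth more than $2/3$, and every anchor is worth more than $1-\rho$.*

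The proof, in Appendix A, removes bases of intermediate value and then counts the value of the smallest goods in two ways.

Call $1,\dots,h$ the *top* goods, and let $q=n-h$. The top goods lie in different parts, and the rest of each such part is worth more than $1-\rho$. Since slot $h+1$ is light, every other good is worth less than $2\rho-1$. As in the weight certificates of Hosseini and Pathak, we compare the parts with the bundles $B_k$ under auxiliary weights.

*Proof of Lemma 1(b).* Give each top good weight $2$, and every other good $g$ weight $\min\{1,5v(g)\}$.

A heavy slot has weight $3$. A light base has weight $2$ and value above $3/5$. By (S1), a light slot with two or more fillers has less than $1/10$ in fillers after any one is removed. Its fillers are then worth less than $1/5$ in total. So the fillers of any slot have weight at most $1$. In the slot given by (S2), they have weight below $1/2$. The total weight is therefore less than $3n$.

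On the other hand, every part has weight at least $3$. If it contains a top good, its other goods are worth more than $3/10$ and have weight at least $1$. Otherwise, all its goods are worth less than $2/5$. Let $\ell$ of them be worth at least $1/5$. Either $\ell\ge3$, or the weight is at least $\ell+5(1-2\ell/5)\ge3$. This is a contradiction. ∎

*Proof of Lemma 1(a).* Let $c=v(2n-h+1)$, the value of the first good after the anchors of the light slots. If $h\ge1$, then $c>1/4$ by Lemma 4. If $h=0$ and $c\le1/4$, then (S1) gives $v(B_k)<1$ for all $k$, although $v(M)=n$. Thus $c=1/4+\eta$ for some $\eta>0$. Each light base is worth at least $2c$, so $\eta<1/8$.

Call a non-top good *large* if its value exceeds $1/4-\eta$, and *small* otherwise. All small goods are fillers. One large filler completes any light base. Hence, if there are $t$ large fillers, they go one each to slots $n,\dots,n-t+1$. Since greedy filling fails, $r=q-t\ge1$. The light slots $h+r,\dots,h+1$ are then filled from the small goods. Put $a=v(h+r)$.

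*Case 1: $a+c<5/8$.* Define

$$w(g)=\begin{cases}0,&g\le h,\\ v(g)-\eta,&h<g\le2n-h,\\ \min\{v(g),1/4\},&g>2n-h.\end{cases}$$

Every non-top good has weight at least $\min\{v(g),1/4\}$ and at least $v(g)-\eta$. A part with a top good therefore has weight at least $1/4$. Any other part has at most three goods worth more than $1/4$, so its weight is at least $1-3\eta$. Thus

$$w(M)\ge h/4+q(1-3\eta).$$

Now count by slots. A heavy slot has weight $1/4$. A slot with a large filler has both anchors worth at most $a$, and $2a<3/4-2\eta$. Its weight is at most $2a-2\eta+1/4<1-4\eta$. Any other light slot has value below $3/4+(1/4-\eta)$, and so weight below $1-3\eta$. Summing gives $w(M)<h/4+q(1-3\eta)$, a contradiction.

*Case 2: $a+c\ge5/8$.* For $j\in[r]$, put

$$\delta_j=\tfrac34-v(F_{h+j}),\qquad T_j=\min\{\tfrac14,\ 1-2v(h+j)\}.$$

Then $0<T_1\le\dots\le T_r$. Since $v(F_{h+j})\ge v(h+j)+c$, we have both $\delta_j\le1/8$ and $\delta_j\le1/2-v(h+j)$. Hence $0<\delta_j\le T_j/2$.

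Give each part with a top good capacity $1$, and each other part capacity $3$. A part with fewer large goods than its capacity has one *vacancy* for each missing large good. There are $2q+h+t=3q+h-r$ large goods, so there are at least $r$ vacancies. Divide each small good of a part equally among the vacancies of that part, if it has any. Each vacancy is of one of two kinds.

- Its part has a top good and no large good, or no top good and at most one large good. Since large goods are worth less than $1/2$, the vacancy receives value greater than $1/4$.
- Its part has no top good and exactly two large goods. Let $g>h$ be the one with the smaller index. The vacancy receives whole goods of total value at least $1-2v(g)$. Different vacancies of this kind have different goods $g$.

Select $r$ vacancies and list them in non-decreasing order of value. The $j$th has value at least $T_j$. This is clear if its value is at least $1/4$. Otherwise, the first $j$ are all of the second kind. One of them has $g\ge h+j$, and so has value at least $1-2v(h+j)$.

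The $j$th vacancy still has value at least $T_j$ after each good is capped at $T_j$. For the second kind, this holds because it consists of whole goods. For the first kind, it holds because $\min\{v(g),T_j\}\ge4T_jv(g)$ whenever $v(g)\le1/4$.

Apply Lemma 3 to the small goods, with the indices in the order $r,\dots,1$. It shows that greedy filling completes the slots $h+r,\dots,h+1$. The heavy slots need no fillers, so greedy filling succeeds, a contradiction. ∎

### 3.5 From Weights to a Lottery

The next lemma holds for all additive instances and all demands. Its existence part is the reduction of Panchapakesan and Vaish (2026), followed by a random completion. The algorithmic part follows the ellipsoid argument of Papadimitriou and Roughgarden (2008). Appendix A contains a proof.

**Lemma 5.** *Suppose that, for every $\lambda\in\mathbb R^n_{>0}$, some possibly partial $\lambda$-envy-freeable allocation meets all demands. Then there is an ex-ante envy-free lottery over complete allocations that meet all demands. If the values are rational and such an allocation can be found in polynomial time for every rational $\lambda$, then the lottery can be found in polynomial time.*

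**Theorem 1.** *Every additive instance has a lottery over complete allocations that is ex-ante proportional and ex-post $3/4$-MMS. If the instance is ordered, the lottery can be chosen ex-ante envy-free.*

*Proof.* For an ordered instance, combine Proposition 1 with Lemma 5. For a general instance, apply this to the sorted instance and convert each outcome as in Section 2. ∎

### 3.6 Tightness of Analysis

Our choice of anchors cannot give a constant above $3/4$. The example is the known tight instance for bag filling with nested pairs (see Akrami et al., 2023). It says nothing about lotteries built in other ways.

**Proposition 2.** *For every $n\ge2$, there is an instance with identical valuations in which every allocation that gives each agent a base leaves some agent with exactly $\frac{3n-1}{4n-2}$ of her maximin share. No single good is worth that much.*

*Proof.* Take $3n-1$ goods, with $v(g)=2n-\lceil g/2\rceil$ for $g\le2n$ and $v(g)=n$ otherwise. The sets $\{1,2\}$ and $\{k+2,\,2n+1-k,\,2n+k\}$, for $k\in[n-1]$, partition the goods. Each is worth $4n-2$, so this is the maximin share. Every base is worth $3n-1>v(1)$, and there are only $n-1$ fillers. ∎

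## 4 Polynomial Time and Ex-Ante Envy-Freeness

Proposition 1 rests on a fixed point and requires an ordered instance. We now replace the fixed point by an auction that can also be run on unordered instances.

**Theorem 2.** *Every additive instance has*

*(i) a lottery over complete allocations that is ex-ante envy-free and ex-post $10/17$-MMS, and*

*(ii) a lottery over complete allocations that is ex-ante proportional and ex-post $7/10$-MMS.*

*For rational values and every fixed $\varepsilon>0$, such lotteries can be computed in polynomial time with ratios $10/17-\varepsilon$ and $7/10-\varepsilon$, respectively.*

**Overview of the construction and the analysis.** As in Shrink-and-Match, which builds on Akrami and Rathi (2025), we repeatedly shrink a bundle until it is minimal for the agents who are still waiting. We then auction it by the Hungarian method (Kuhn, 1955). An agent who is already served may win it, in which case some older bundle is returned. The returned bundle is never acceptable to a waiting agent, and this bounds the number of rounds. Auxiliary weights show that a new bundle can always be formed.

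### 4.1 The Shrink-and-Bid Procedure

Each agent is either *waiting* or *served*, and each served agent $j$ holds a bundle $A_j$. The *price* of a bundle is its largest bid. A *division rule* returns an *offer*: a bundle of unassigned goods that some waiting agent accepts.

> **Algorithm 1: Shrink-and-Bid**
>
> Initially, all agents are waiting and $y=0$. While some agent is waiting, obtain an offer $B$ and repeat the following steps until the round ends.
>
> 1. Draw an arc from $B$, and from each held bundle, to each of its top bidders. Draw an arc from each served agent to her bundle. Let $R$ be the set of agents reachable from $B$.
> 2. If $R$ contains a waiting agent, take a simple path from $B$ to her. Each agent on the path takes the bundle preceding her. The last agent is now served, and the round ends.
> 3. Otherwise, if some $j\in R$ holds a bundle of price zero, shift the bundles in the same way along a simple path from $B$ to $j$. The goods of her old bundle become unassigned, and the round ends.
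> 4. Otherwise, raise all $y_i$ with $i\in R$ at the same rate, until $R$ grows or the price of a bundle held in $R$ reaches zero.

**Lemma 6.** *If the division rule always returns an offer, Algorithm 1 ends within $n^2$ rounds. Its output is $\lambda$-envy-freeable and meets all demands. For rational data, it runs in polynomial time apart from the calls to the rule.*

*Proof.* We maintain two invariants. Waiting agents have score zero. Each served agent is a top bidder for her bundle, whose price is non-negative.

In Step 4, all agents in $R$ are served, so the first invariant is preserved. All top bidders for a reachable bundle lie in $R$, and their bids fall together. The step stops no later than when another agent ties with them or a held bundle reaches price zero. An unreachable bundle is held by an agent outside $R$, who remains a top bidder at the same price.

The waiting agent who accepts $B$ keeps a non-negative bid for it. Hence Step 4 stops after a finite increase, and the price of $B$ is never negative. Steps 2 and 3 move bundles only to top bidders, so they also preserve the invariants. Each execution of Step 4 enlarges $R$ or leads to Step 3, so a round has at most $n$ such executions.

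A bundle returned in Step 3 has price zero and no waiting top bidder. Thus no waiting agent accepts it. The offer that replaces it is accepted by a waiting agent. While the waiting set is unchanged, each round therefore increases the number of held bundles that some waiting agent accepts. Fewer than $n$ bundles are held, so a new agent is served within $n$ rounds.

At the end, everyone is a top bidder for her own bundle, and $e_j(A_j)\ge y_j\ge0$. This gives both properties of the output. For rational data, all scores are multiples of a common denominator of the numbers $\lambda_iv_i(g)$ and $\lambda_i\tau_i$. They are bounded by $\max_ie_i(M)$, so their encoding length is polynomial. ∎

### 4.2 Minimal Bundles and Auxiliary Weights

Assume $\tau_i\le\frac{10}{17}\mu_i$ for all $i$. The first division rule starts with all unassigned goods. It deletes one good at a time for as long as some waiting agent accepts what remains.

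The waiting set only shrinks. Hence every held bundle $D$ satisfies $v_i(D\setminus\{g\})<\tau_i$ for each waiting agent $i$ and each $g\in D$. The next lemma, after scaling, shows that every waiting agent with a positive demand accepts the set of unassigned goods. An agent with demand zero accepts it trivially. So the rule always returns an offer.

**Lemma 7.** *Let $\mu^n(M)\ge17/10$. Remove at most $n-1$ disjoint bundles, each satisfying $v(D\setminus\{g\})<1$ for all $g\in D$. Then the remaining goods are worth at least $1$.*

This is essentially the inequality behind Qin's (2026) bound for EFX. Appendix B gives a short proof by auxiliary weights.

### 4.3 A Division Rule with Anchors

Now assume that the instance is ordered and that $\tau_i\le\frac7{10}\mu_i$ for all $i$. Define $s_i$ as in Section 3.1, using these demands. Each offer is made for a slot, and it occupies that slot until it is returned. Let $s$ be the smallest $s_i$ among the waiting agents, and call an agent attaining it the *divider*. The number $s$ never decreases.

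The second rule chooses any free slot $k$. If a waiting agent accepts $\{k\}$, it offers $\{k\}$. Otherwise, it starts with

$$F_k\cup\{\text{unassigned goods }g:\ g>2n-s\}.\tag{3}$$

It then deletes goods outside $F_k$, one at a time, for as long as some waiting agent accepts what remains.

**Lemma 8.** *This rule always returns an offer.*

*Proof.* Fewer than $n$ bundles are held, so a free slot $k$ exists. All supplements used so far have index greater than $2n-s\ge n$, so good $k$ is unassigned. Suppose that no waiting agent accepts $\{k\}$. Then $k>s$, and so $2n+1-k\le2n-s$ is also unassigned. It remains to show that the divider accepts the bundle (3).

The divider has been waiting throughout, so slots $1,\dots,s$ have only ever held singletons. For each slot $l>s$, define $B_l$ as follows. If $l=k$, take the bundle (3). If $l$ holds a bundle containing $F_l$, take that bundle. Otherwise, take $F_l$. These sets partition the goods $s+1,\dots,m$.

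Suppose that the divider rejects (3). Her demand is then positive, and we scale it to $7/10$. Consider the goods $s+1,\dots,m$ with $n-s$ slots. By (1), her share in this instance is at least $1$, and each of its goods is worth less than $7/10$. Condition (S1) holds for the held bundles because she was waiting when they were shrunk. Conditions (S1) and (S2) hold for $B_k$ because she rejects it. The partition is $7/10$-stalled, contrary to Lemma 1(b). ∎

### 4.4 Proof of Theorem 2

For (i), set $\tau_i=\frac{10}{17}\mu_i$ and use the first rule. Lemmas 6 and 7 give a $\lambda$-envy-freeable allocation meeting all demands, for every $\lambda$. Lemma 5 gives the lottery.

For (ii), sort the instance, set $\tau_i=\frac7{10}\mu_i$, and use the second rule. Apply Lemmas 6, 8 and 5, and convert the outcomes as in Section 2.

For fixed $\varepsilon>0$, the approximation scheme of Woeginger (1997) computes in polynomial time numbers $\tilde\mu_i$ with $(1-\varepsilon)\mu_i\le\tilde\mu_i\le\mu_i$. Use these in the demands. Both rules remain valid and run in polynomial time, so the algorithmic part of Lemma 5 applies. The ex-ante guarantees remain exact. ∎

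## 5 Conclusion and Future Directions

Exact ex-ante proportionality is compatible with $3/4$ of the maximin share in every outcome, and exact ex-ante envy-freeness is compatible with $10/17$. We have not determined the optimal ratios. Can ex-ante proportionality be combined with the deterministic ratio $7/9$? By Proposition 2, this would need different anchors. Can the lottery of Theorem 1 be found in polynomial time? Does its envy-freeness extend to agents who rank the goods differently?

## AI Usage Disclosure

The results and the text were produced by an AI model. No proof relies on computation, and the proofs have not been independently reviewed.

## Appendix

### A Missing Details from Section 3

*Proof of Lemma 3.* Ignore worthless goods, and use induction on $r$. Write $\hat v(g)=\min\{v(g),T_1\}$. The goods are worth at least $T_1>\delta_1$ in total, so the first bundle $Q$ is completed.

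If $Q$ is a singleton, then $\hat v(Q)\le T_1$. Otherwise, its first good is worth less than $\delta_1$, and hence so is its last. Then $\hat v(Q)<2\delta_1\le T_1$. In both cases,

$$\sum_{j\ge2}\sum_{g\in Q}\xi_{gj}\hat v(g)\le T_1-\sum_{g\in Q}\xi_{g1}\hat v(g)\le\sum_{g\notin Q}\xi_{g1}\hat v(g).$$

We can therefore replace the fractions of $Q$ held by each index $j\ge2$ with fractions outside $Q$ held by index $1$, of the same $\hat v$-value.

No good outside $Q$ is worth more than a good in $Q$. Also, the ratio $\min\{x,T_j\}/\min\{x,T_1\}$ is non-increasing in $x>0$. So the replacement does not lower the value of index $j$ under the cap $T_j$. The hypothesis now holds for the indices $2,\dots,r$ and the goods outside $Q$. ∎

*Proof of Lemma 4.* We proceed in four steps.

*Step 1: every slot is light or heavy.* Suppose $\rho\le v(F_k)\le1$. Slot $k$ has no fillers and is not the slot in (S2), so $n\ge2$. Delete this slot and its two anchors. The other bases are the nested pairs of the smaller instance, and greedy filling and the stalled partition are unaffected on them.

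If the two anchors lay in one part, discard that part. If they lay in different parts, merge what remains of the two, which is worth at least $2-1$. In both cases $\mu^{n-1}\ge1$ for the remaining goods. This is a smaller counterexample, which is impossible.

*Step 2: a heavy slot $k$ satisfies*

$$k<n,\qquad v(k)>\tfrac23,\qquad 1-\rho<v(2n+1-k)\le\tfrac13.\tag{4}$$

A good among $1,\dots,k$ and any other good among $1,\dots,2n+1-k$ are together worth more than one. They therefore lie in different parts. So the $2(n-k)+1$ goods $k+1,\dots,2n+1-k$ lie in the $n-k$ parts that avoid $1,\dots,k$. It follows that $k<n$ and that some part contains three of them. Hence $v(2n+1-k)\le1/3$. The other bounds follow from $v(F_k)>1$ and $v(k)<\rho$.

*Step 3: $v(2n)>1-\rho$.* Suppose not. Then slot 1 is not heavy, and by (S1) every light slot has $v(B_k)<1$. Since $v(M)=n$, some slot is heavy. By (4), a slot between two heavy slots has base value above $2/3+1/4>\rho$, so it is heavy as well. The slots thus form three consecutive blocks: a non-empty light block $O=\{1,\dots,o\}$, a non-empty heavy block $H$, and a light block $I$.

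The upper anchors of $O\cup H$ are worth more than $2/3$ and lie in different parts. Call the goods after $2n-o$ *tiny*. These are the lower anchors of $O$ and the fillers. Since slot $o$ is light, each is worth less than $\rho-2/3\le1/12$. Call the anchors of $I$ and the lower anchors of $H$ *middle* goods. Let $X$ be the total value of the tiny goods, and put

$$Y=\sum_{k\in O}(1-v(k)),\qquad Z=\sum_{k\in I}(1-v(F_k)).$$

First count by slots. By (S1), every light slot has $v(B_k)<\rho+1/12\le5/6$. For $k\in I$, (4) gives $v(F_k)>1/2$, and hence $5/6-v(F_k)\le\frac34(1-v(F_k))$. Heavy slots contain no tiny goods. Therefore

$$X<Y+\tfrac34Z.$$

Now count by parts. A part containing a good $k\in O$ has no middle good, because $v(k)+v(2n-o)\ge v(F_{o+1})>1$. These parts contribute exactly $Y$ to $X$.

Suppose that $d$ of the parts containing an upper anchor of $H$ have no middle good. Each contributes more than $1/4$ to $X$. The other $|H|-d$ such parts each contain a middle good.

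The remaining $|I|$ parts thus contain at most $2|I|+d$ middle goods. The anchors of $I$ are the most valuable middle goods, and the others are worth at most $1/3$ each. So the middle goods in these parts are worth at most $\sum_{k\in I}v(F_k)+d/3$. These parts therefore contribute at least $\max\{0,Z-d/3\}\ge\frac34(Z-d/3)$ to $X$. Altogether,

$$X\ge Y+\tfrac d4+\tfrac34\bigl(Z-\tfrac d3\bigr)=Y+\tfrac34Z,$$

a contradiction.

*Step 4: the heavy slots come first.* If $k$ is heavy and $l<k$, then (4) and Step 3 give $v(F_l)>2/3+1/4>\rho$. So $l$ is heavy. The remaining claims of the lemma follow from (4) and Step 3. ∎

*Proof of Lemma 5.* The case $n=1$ is trivial. For an allocation $A$ and $i\ne j$, put $G_{ij}(A)=v_i(A_i)-v_i(A_j)$. For a non-empty family $\mathcal A$ of allocations, define the polyhedron

$$\mathcal Q(\mathcal A)=\{\omega:\ \omega_{ij}\ge1\text{ for all }i\ne j,\ \ \langle\omega,G(A)\rangle\le-1\text{ for all }A\in\mathcal A\}.$$

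Suppose that no lottery over $\mathcal A$ is ex-ante envy-free. Then the convex hull of the vectors $G(A)$ misses the non-negative orthant. Separation gives $\omega\ge0$ with $\langle\omega,G(A)\rangle<0$ for all $A\in\mathcal A$. Perturbing and scaling $\omega$ gives a point of $\mathcal Q(\mathcal A)$. It therefore suffices to find a family with $\mathcal Q(\mathcal A)$ empty.

Let $\mathcal A$ consist of all allocations that meet the demands, and take any $\omega$ with positive entries. The continuous-time Markov chain with rates $\omega_{ij}$ is irreducible. Its stationary distribution $\nu$ is positive and satisfies $\nu_i\sum_j\omega_{ij}=\sum_j\nu_j\omega_{ji}$. Thus $(\nu_i\omega_{ij})$ is a circulation, and hence a non-negative combination of directed cycles.

Set $\lambda_i=1/\nu_i$, and choose a $\lambda$-envy-freeable $A\in\mathcal A$. The sum of $\lambda_iG_{ij}(A)$ along any directed cycle is non-negative. So

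$$\langle\omega,G(A)\rangle=\sum_{i\ne j}(\nu_i\omega_{ij})\,\lambda_iG_{ij}(A)\ge0.$$

Hence $\mathcal Q(\mathcal A)$ is empty, and an ex-ante envy-free lottery over $\mathcal A$ exists.

In each outcome, give all leftover goods to one agent chosen uniformly at random. From any agent's viewpoint, every bundle gains the same expected value. This preserves ex-ante envy-freeness and all demands, and makes the outcomes complete.

Under the algorithmic hypothesis, the argument above is a polynomial-time separation oracle for $\mathcal Q(\mathcal A)$, since $\nu$ is found by solving a linear system. All constraints have polynomial encoding length. For such a polyhedron, the ellipsoid method decides emptiness in polynomial time from a separation oracle (Grötschel, Lovász and Schrijver, 1988, Chapter 6).

Let $\mathcal A'$ be the polynomially many allocations returned by the oracle during this run. The same run is valid for $\mathcal Q(\mathcal A')$, which is therefore empty. A linear program over $\mathcal A'$ then finds the lottery, and we complete it as before. ∎

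### B Missing Details from Section 4

*Proof of Lemma 7.* Suppose that the set $U$ of remaining goods has $v(U)<1$. By (1), we can delete each removed singleton bundle and reduce $n$ by one. Every good is then worth less than $1$. Give a good of value $x$ the weight

$$w(x)=\begin{cases}\frac32x,&x\le\frac15,\\[2pt] x+\frac1{10},&\frac15<x\le\frac12,\\[2pt] \frac32x-\frac3{20},&\frac12<x\le\frac7{10},\\[2pt] \frac9{10},&x>\frac7{10}.\end{cases}$$

We always have $w(x)\le\frac32x$ and $w(x)\le\frac9{10}$. For $\frac15<x\le\frac7{10}$, we have both $w(x)\ge x+\frac1{10}$ and $w(x)\ge\frac32x-\frac3{20}$.

*Every set of value at least $17/10$ has weight at least $9/5$.* This is clear if two of its goods are worth more than $7/10$. If none is, then every good weighs at least its value. Either some good gains at least $1/10$, or all goods gain a factor of $3/2$, and the bound follows.

Suppose that exactly one good is worth more than $7/10$. The others are worth more than $7/10$ in total, and we need their weight to be at least $9/10$. If two of them are worth more than $1/5$, their weight is at least $\frac7{10}+\frac2{10}$. Otherwise, it is at least $\frac32\cdot\frac7{10}-\frac3{20}=\frac9{10}$.

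*Every removed bundle $D$ has weight at most $9/5$.* This is clear if $|D|\le2$. Let $k=|D|\ge3$, and let $z$ be the smallest value in $D$. Then $v(D)<1+z$ and $(k-1)z<1$. If $z\le1/5$, then $w(D)<\frac32\cdot\frac65=\frac95$. Otherwise $k\le5$, and there are two cases.

- If no good is worth more than $1/2$, then $w(D)<1+\frac1{k-1}+\frac k{10}\le\frac95$.
- If some good has value $x>1/2$, it is the only one, and $x+(k-2)z<1$. Hence $k\le4$. Using $w(x)\le x+\frac1{10}+\frac12(x-\frac12)$, we get
$$w(D)<1+z+\tfrac k{10}+\tfrac12\bigl(\tfrac12-(k-2)z\bigr).$$
The right side equals $\frac{31}{20}+\frac z2<\frac95$ for $k=3$, and $\frac{33}{20}$ for $k=4$.

Finally, $w(U)<3/2$. The total weight is therefore less than $\frac95n$, while a maximin partition shows that it is at least $\frac95n$. This is a contradiction. ∎
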